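# Pontryagin duality for differential cohomology on arbitrary manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Becker, Benini, Schenkel and Szabo proved that, on an oriented manifold of finite type, compactly supported differential cohomology is the smooth Pontryagin dual of differential cohomology. We compute the kernel and image of the duality map with no finiteness hypothesis, and give necessary and sufficient conditions for duality. We also show that differential cohomology is always a Pontryagin reflexive topological group, and determine its full dual. The results hold for every generalized cohomology theory with finitely generated coefficient groups, on manifolds that may be non-orientable and have boundary.

## 1. Introduction

Manifolds are smooth, connected and second countable. Put $\mathbb T=\mathbb R/\mathbb Z$ and $G^\star=\operatorname{Hom}(G,\mathbb T)$. For a topological abelian group $G$, let $G^\wedge$ be the group of continuous characters with the compact-open topology. We call $G$ *reflexive* if $G\to G^{\wedge\wedge}$ is a topological isomorphism.

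### Known results

Let $M$ be an oriented $m$-manifold without boundary, and let $1\le k\le m$. Multiplication and integration give a pairing
$$\hat H^k(M)\times\hat H_c^{m-k+1}(M)\longrightarrow\mathbb T .$$
A character of either group is *smooth* if on topologically trivial elements it is integration against a smooth form. For characters of $\hat H^k(M)$ this form must have compact support. The subscript $\infty$ denotes smooth characters.

Duality for differential characters is due to Harvey, Lawson and Zweck [HLZ]. Harvey and Lawson [HL] treated compact manifolds with boundary. Becker, Benini, Schenkel and Szabo [BBSS, Theorem 5.4], recovering [HLZ, Theorem 8.7] in the Cheeger–Simons model, proved:

* **(I)** The map $\hat H^k(M)\to\hat H_c^{m-k+1}(M)^\star_\infty$ is always an isomorphism.
* **(II)** The map $\Phi:\hat H_c^{m-k+1}(M)\to\hat H^k(M)^\star_\infty$ is an isomorphism if $M$ has a finite good cover.

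For generalized cohomology, Freed, Moore and Segal [FMS] studied self-dual theories on compact manifolds. Yamashita [Ya] used the analogue of (I) to construct differential Anderson duals from differential homology; see also [FC] for differential homology. To my knowledge, the direction (II) has not been determined without a finiteness hypothesis, even for ordinary cohomology.

### New results

For a countable abelian group $L$, put
$$\bar L=L/\text{torsion},\qquad N(L)=\bigcap_{f:\bar L\to\mathbb Z}\ker f .$$
Then $N(L)=0$ if and only if $\bar L$ is free (see §4). The differential cohomology groups carry their $C^\infty$ topologies, defined in §3.

**Theorem A.** *Let $M$ be any oriented $m$-manifold without boundary, and let $1\le k\le m$.*

1. *There is an exact sequence*
$$0\to N(H_k(M))\otimes\mathbb T\to\hat H_c^{m-k+1}(M)\xrightarrow{\ \Phi\ }\hat H^k(M)^\wedge_\infty\to0 .$$
2. *The group $\hat H^k(M)$ is always reflexive. The group $\hat H_c^{m-k+1}(M)$ is reflexive if and only if $\Phi$ is injective, and this holds if and only if $H_k(M)/\mathrm{torsion}$ is free.*
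3. *The map $\Phi$ is onto $\hat H^k(M)^\star_\infty$ if and only if $H^k(M;\mathbb Z)$ is finitely generated.*
4. *The conclusion of (II) holds in degree $k$ if and only if $H_k(M)/\mathrm{torsion}$ is finitely generated and $H_{k-1}(M)$ is the direct sum of a finite group and a free group. It holds in all degrees if and only if $H_*(M)$ is finitely generated.*

The kernel in part 1 always vanishes for $k\ge m-1$. For each $1\le k\le m-2$ it is nonzero on some open subset of $\mathbb R^m$ (§6).

Theorem A follows from Theorem B in §3. That theorem covers generalized cohomology theories, non-orientable manifolds and boundaries, and it also computes the full topological dual.

Two results in degree one are precursors of our arguments. Neeb and Wagemann [NW, Theorem IV.8] showed that the identity arc component of $C^\infty(M,\mathbb T)$ is open exactly when $H^1(M;\mathbb Z)$ is finitely generated. They use Stein's decomposition of countable groups, as we do. Reflexivity of groups of continuous circle-valued maps is studied in [Au].

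## 2. The pairing

From now on $M$ may be non-orientable and may have boundary. The letter $U$ denotes a connected open subset of $M$.

### 2.1 Forms and currents

Let $I_{\mathbb R}$ and $I_{\mathbb T}$ be the spectra representing $X\mapsto\operatorname{Hom}(\pi_0X,\mathbb R)$ and $X\mapsto\operatorname{Hom}(\pi_0X,\mathbb T)$. Let $I_{\mathbb Z}$ be the fibre of $I_{\mathbb R}\to I_{\mathbb T}$. Write $X^G$ for the spectrum of maps from $X$ to $I_G$.

Fix a spectrum $E$ each of whose homotopy groups is finitely generated. Its Anderson dual $D=E^{\mathbb Z}$ has the same property, and $E\simeq D^{\mathbb Z}$ [HS, Appendix B]. For ordinary cohomology, $D=E=H\mathbb Z$. Put $V_q=\pi_qD\otimes\mathbb R$, so that $V_q^*\cong E^q(\mathrm{pt})\otimes\mathbb R$.

We use three complexes.

* $\Omega^n(U)=\bigoplus_{p=0}^m\Omega^p_{\rm dR}(U)\otimes V_{n-p}^*$. These are Fréchet–Montel spaces.
* $C_n(U)$ is the strong dual of $\Omega^n(U)$, with $\partial$ the transpose of $d$. Its elements are compactly supported currents.
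* $S_n(U)\subset C_n(U)$ consists of the currents $\omega\mapsto\int_U\omega\wedge\alpha$. Here $\alpha$ is a compactly supported smooth $V$-valued form, twisted by the orientation bundle, whose pullback to $U\cap\partial M$ vanishes. This is a subcomplex by Stokes' theorem. It carries the usual LF topology.

**Lemma 1.**

(a) *Periods identify $H^n(\Omega(U))$ with $\operatorname{Hom}(D_n(U),\mathbb R)$. In particular $d$ has closed range.*

(b) *$H_n(C(U))=D_n(U)\otimes\mathbb R$. The boundaries are exactly the currents that annihilate all closed forms.*

(c) *The inclusion $S(U)\subset C(U)$ is a quasi-isomorphism. In particular, if $\partial T\in S_{n-1}$, then $T\in S_n+\partial C_{n+1}$.*

(d) *If $U$ is relatively compact in $U'$, then $D_n(U)\to D_n(U')$ and $E^n(U')\to E^n(U)$ have finitely generated images. Each $D_n(U)$ is countable.*

*Proof.* (a) This is de Rham's theorem together with the Chern–Dold isomorphism.

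(b) By (a), the Hahn–Banach theorem and the open mapping theorem, $H_n(C)$ is the continuous dual of the Fréchet space $H^n(\Omega)$. The period map is a continuous bijection from this space to a product of at most countably many lines. It is therefore a homeomorphism, and the dual is $D_n(U)\otimes\mathbb R$.

(c) The algebraic transpose of $H_n(S)\to H_n(C)$ is the Poincaré–Lefschetz isomorphism $H^n(\Omega)\to H_n(S)^*$.

(d) The inclusion factors through a finite subcomplex of a triangulation of $U'$. Countability follows by exhaustion. ∎

### 2.2 Dual pairs

Fix $k\in\mathbb Z$. A *dual pair* consists of the following data, natural for inclusions of open sets.

First, there are abelian groups $A(U)$, contravariant in $U$, and $\mathcal B(U)$, covariant in $U$, with exact sequences
$$\Omega^{k-1}(U)\xrightarrow{\iota}A(U)\xrightarrow{\rm char}E^k(U)\to0,\tag{1}$$
$$D_k(U)\to C_k(U)/\partial C_{k+1}(U)\xrightarrow{a}\mathcal B(U)\to D_{k-1}(U)\to0.\tag{2}$$
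The first map in (2) comes from Lemma 1(b).

Second, there are homomorphisms $\operatorname{curv}:A(U)\to\Omega^k_{\rm cl}(U)$ and $R:\mathcal B(U)\to C_{k-1}(U)$, with $\operatorname{curv}\circ\,\iota=d$ and $\partial R=0$.

Third, there are bi-additive pairings $A(U)\times\mathcal B(U)\to\mathbb T$, under which restriction and extension are adjoint. They must satisfy:

* **(P1)** $\langle h,aT\rangle=T(\operatorname{curv}h)$ and $\langle\iota\eta,b\rangle=(Rb)(\eta)$ modulo $\mathbb Z$.
* **(P2)** The map $h\mapsto\langle h,\cdot\rangle$ is a bijection from $A(U)$ onto the set of $\phi\in\mathcal B(U)^\star$ for which $\phi\circ a$ is evaluation at a closed form, modulo $\mathbb Z$.

Thus (P2) is the known direction (I). Note that (P1) gives $Ra=\partial$.

The *smooth part* of $\mathcal B(U)$ is $B(U)=R^{-1}(S_{k-1}(U))$. Lemma 1(c) gives $\mathcal B=B+aC_k$ and $B\cap aC_k=aS_k$. Hence there is an exact sequence
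$$D_k(U)\to S_k(U)/\partial S_{k+1}(U)\xrightarrow{a}B(U)\to D_{k-1}(U)\to0.\tag{3}$$

**Proposition 2.** *In the setting of Theorem A there is a dual pair with $A=\hat H^k$ and $B=\hat H_c^{m-k+1}$, whose pairing extends that of [BBSS].*

*Proof.* Here $S_n=\Omega_c^{m-n}$. Put $a_0=(-1)^k\iota:S_k/\partial S_{k+1}\to\hat H_c^{m-k+1}$. By the exact sequences of [BBSS, Theorem 4.2] and Poincaré duality $H_c^{m-n}(U;\mathbb Z)\cong H_n(U)$, this map fits into a sequence of the form (3). Define
$$\mathcal B=\big(\hat H_c^{m-k+1}\oplus C_k/\partial C_{k+1}\big)\big/\{(a_0\alpha,-\alpha):\alpha\in S_k\},$$
$$R(b,T)=\operatorname{curv}b+\partial T,\qquad \langle h,(b,T)\rangle=\langle h,b\rangle+T(\operatorname{curv}h).$$

This is a pushout along the injection $S_k/\partial S_{k+1}\to C_k/\partial C_{k+1}$. So (2) is exact and $\hat H_c^{m-k+1}$ embeds in $\mathcal B$. By Lemma 1(c), its image is the smooth part.

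The module identities of [BBSS, §4] read
$$h\cdot\iota\alpha=(-1)^k\iota(\operatorname{curv}h\wedge\alpha),\qquad \iota\eta\cdot b=\iota(\eta\wedge\operatorname{curv}b).$$
Together with Stokes' theorem, they show that $R$ and the pairing are well defined and satisfy (P1).

Finally, let $\phi$ be as in (P2), with closed form $\omega$. By (I), its restriction to $\hat H_c^{m-k+1}$ is $\langle h,\cdot\rangle$ for a unique $h$. Testing on $S_k$ gives $\operatorname{curv}h=\omega$, so $\phi=\langle h,\cdot\rangle$ on all of $\mathcal B$. ∎

For general $E$ we use the Hopkins–Singer groups [HS] in their homotopy pullback form [BNV]. Let $\mathsf H$ be the Eilenberg–MacLane functor, with cochain complexes placed in negative degrees. Put $X=D\wedge U_+$ and fix an equivalence $D\wedge\mathsf H\mathbb R\simeq\mathsf HV$. Then
$$\hat E^k(U)=\pi_{-k}\big(X^{\mathbb Z}\times_{X^{\mathbb R}}\mathsf H\Omega^{\ge k}(U)\big),$$
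where we use the de Rham equivalence $\mathsf H\Omega(U)\simeq X^{\mathbb R}$. The next proposition is a version of the character description in [Ya].

**Proposition 3.** *For every $E$, $M$ and $k$ there is a dual pair with $A=\hat E^k$.*

*Proof.* We work in the stable ∞-category of spectra. All constructions are natural in $U$.

Integration over smooth singular chains gives a map $X\to\mathsf HV\wedge U_+\to\mathsf HC$. Let $C_{\ge k}=C/C_{<k}$, let $Y$ be the cofibre of $X\to\mathsf HC_{\ge k}$, and put $\mathcal B=\pi_kY$. The long exact sequence of this cofibration gives (2). Define $R$ by applying $\pi_k$ to
$$Y\to\operatorname{cofib}(\mathsf HC\to\mathsf HC_{\ge k})=\Sigma\mathsf HC_{<k}.$$
It takes values in the $(k-1)$-cycles.

Evaluation of currents on forms gives a commutative diagram
$$\begin{array}{ccccc}
\mathsf H\Omega^{\ge k}&\to&\mathsf H\Omega&\to&X^{\mathbb T}\\
\downarrow&&\downarrow&&\|\\
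(\mathsf HC_{\ge k})^{\mathbb T}&\to&(\mathsf HC)^{\mathbb T}&\to&X^{\mathbb T}.
\end{array}$$
The upper right map is the de Rham equivalence followed by $X^{\mathbb R}\to X^{\mathbb T}$, so its fibre is $X^{\mathbb Z}$. The fibre of the upper composite is therefore the pullback defining $\hat E^k$. The fibre of the lower composite is $Y^{\mathbb T}$.

The induced map of fibres defines the pairing, and gives a map of exact sequences
$$\begin{array}{ccccccccc}
0&\to&D_{k-1}(U)^\star&\to&\hat E^k(U)&\to&\Omega^k_{\rm cl}&\to&D_k(U)^\star\\
&&\|&&\downarrow&&\downarrow&&\|\\
0&\to&D_{k-1}(U)^\star&\to&\mathcal B(U)^\star&\to&(C_k/\partial C_{k+1})^\star&\to&D_k(U)^\star .
\end{array}$$
The middle square is thus a pullback, and its right vertical map is injective. This proves (P2) and the first identity in (P1).

The fibres of the two left horizontal maps in the first diagram are $\Sigma^{-1}\mathsf H\Omega^{<k}$ and $(\Sigma\mathsf HC_{<k})^{\mathbb T}$. On $\pi_{-k}$, their maps to the fibres of the composites are $\iota$ and $R^\star$, and the map between them is evaluation. This gives (1) and the second identity in (P1). The signs of $\iota$, $a$ and $R$ are chosen so that the stated identities hold. ∎

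In this generality $B$ plays the role of compactly supported differential cohomology. Indeed, Atiyah duality identifies $D_*(M)$ with the compactly supported $D$-cohomology of the interior of $M$, twisted by the tangent bundle. We will not need this identification.

## 3. The main theorem

Fix a dual pair, and omit $M$ from the notation. Choose an exhaustion $U_1\Subset U_2\Subset\cdots$ of $M$ by connected open sets, and put
$$A_n=\ker\big(A\to A(U_n)\big).$$

The *$C^\infty$ topology* on $A$ has as basic neighbourhoods of zero the sets $\iota(\mathcal O)+A_n$, where $\mathcal O$ is a neighbourhood of zero in $\Omega^{k-1}$. It does not depend on the exhaustion. On $\hat H^1(M)=C^\infty(M,\mathbb T)$ it is the usual topology of smooth convergence on compact sets.

We topologize $\mathcal B$ by declaring $aC_k$ an open subgroup, with the quotient topology from $C_k$. We topologize $B$ in the same way using $S_k$. The inclusion $B\to\mathcal B$ is continuous.

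A character $\psi\in A^\star$ is *smooth* if $\psi\circ\iota$ is given by an element of $S_{k-1}$. It is *local* if it vanishes on some $A_n$. Put
$$\Phi(b)=\langle\cdot,b\rangle,\qquad L=D_k(M),\qquad P=D_{k-1}(M),\qquad N=N(L).$$
The group $P$ is given the discrete topology.

**Theorem B.** *The following hold for every dual pair, in particular for $A=\hat E^k(M)$.*

1. *There is a topological isomorphism $A\cong P^\wedge\times d\Omega^{k-1}\times\mathbb Z^J$, where $J$ indexes a basis of the free group $\bar L/N$. In particular $A$ is Polish and reflexive.*

2. *The map $\Phi:\mathcal B\to A^\wedge$ is continuous, open and surjective. Its kernel is $K=a(N\otimes\mathbb R)\cong N\otimes\mathbb T$. The group $K$ is the closure of zero both in $\mathcal B$ and in $B$.*

3. *For a smooth character of $A$, the following are equivalent: it lies in $\Phi(B)$; it is local; it is continuous; it is Borel measurable. Hence there is an exact sequence*
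$$0\to N\otimes\mathbb T\to B\to A^\wedge_\infty\to0 .$$

4. *The group $B/K$ is always reflexive. The following are equivalent:*
   * *(a) the pairing $A\times B\to\mathbb T$ is non-degenerate;*
   * *(b) $B$ is Hausdorff;*
   * *(c) $B$ is reflexive;*
   * *(d) $D_k(M)/\mathrm{torsion}$ is free;*
   * *(e) $H_p(M;\mathbb Z)/\mathrm{torsion}$ is free for every $p$ such that $E^{k-p}(\mathrm{pt})$ is infinite.*

5. *$\Phi(B)=A^\star_\infty$ if and only if $E^k(M)$ is finitely generated.*

6. *With no hypothesis on $M$, the pairings induce an isomorphism $B(M)\cong\operatorname{colim}_nA(U_n)^\wedge_\infty$.*

## 4. Classical tools

**Countable groups** [Fu, §§19 and 99]. Pontryagin's criterion says that a countable torsion-free abelian group is free if all its subgroups of finite rank are free. Stein's theorem says that, for countable $L$,
$$\bar L=N(L)\oplus\mathbb Z^{(J)},\qquad\operatorname{Hom}(N(L),\mathbb Z)=0.$$
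Here $\mathbb Z^{(J)}$ is the direct sum. Stein also proved that a countable group $G$ with $\operatorname{Ext}(G,\mathbb Z)=0$ is free.

**Reflexive groups.** For a real locally convex space $F$, reduction modulo $\mathbb Z$ identifies $F'$, with the topology of compact convergence, with $F^\wedge$. Montel spaces are reflexive groups [Sm]. Products of reflexive groups are reflexive [Ka], and so are duals of reflexive groups.

**Polish groups** [Ke, 9.9, 9.10, 21.6]. Borel homomorphisms between Polish groups are continuous. If $Z$ is a non-meagre analytic subset of an abelian Polish group, then $Z-Z$ is a neighbourhood of zero (Pettis).

We need two consequences.

**Lemma 4.** *A continuous homomorphism $f$ of abelian Polish groups whose image has countable index is open.*

*Proof.* Let $O$ be an open neighbourhood of zero. Countably many translates of $f(O)$ cover the target. So the analytic set $f(O)$ is non-meagre, and $f(O-O)$ is a neighbourhood of zero. ∎

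**Lemma 5.** *Let $N$ be countable and torsion-free, with $\operatorname{Hom}(N,\mathbb Z)=0$. Let $G\subset N\otimes\mathbb R$ be a subgroup that contains $N$ and meets each finite-dimensional subspace in a closed set. Then $G=N\otimes\mathbb R$.*

*Proof.* Let $W$ be the sum of all real lines through zero contained in $G$, and let $W'$ be a linear complement. Then $G=W\oplus(G\cap W')$.

The group $G\cap W'$ meets each finite-dimensional subspace of $W'$ in a closed subgroup containing no line. Such a subgroup is discrete, hence free. By Pontryagin's criterion, the projection of $N$ to $W'$ is free. It is therefore zero, because $\operatorname{Hom}(N,\mathbb Z)=0$. Thus $N\subset W$, and $W=N\otimes\mathbb R$. ∎

## 5. Proof of Theorem B

Write $\bar L=N\oplus\bigoplus_{j\in J}\mathbb Ze_j$, with $J\subset\{1,2,\dots\}$. Let $e_j^*:L\to\mathbb Z$ be the coordinate maps. Choose cycles $z_j\in S_k$ representing $e_j$. Let $\Lambda\subset\Omega^k$ be the closed subgroup of closed forms whose periods on $L$ are integers.

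### Step 1. Splitting off the periods

We claim that there are closed forms $\omega_j$ with periods $e_j^*$ whose supports form a locally finite family.

This is clear if $J$ is finite. In general, Lemma 1(d) shows that for each $n$, all but finitely many $e_j^*$ vanish on the image of $D_k(U_{n+1})$. So we can choose $n(j)\to\infty$ such that, for all but finitely many $j$, the map $e_j^*$ vanishes on the image of $D_k(U_{n(j)+1})$.

For such $j$, take any closed form $\omega$ with periods $e_j^*$. On $U_{n(j)+1}$ it equals $d\eta$ for some $\eta$. Let $\rho$ be a cutoff function compactly supported in $U_{n(j)+1}$ and equal to $1$ on $U_{n(j)}$. Then $\omega_j=\omega-d(\rho\eta)$ vanishes on $U_{n(j)}$. This proves the claim.

Consequently
$$s:\mathbb R^J\to\Omega^k,\qquad s(t)=\sum_jt_j\omega_j,$$
is continuous and linear. It is a right inverse of $z=(z_j)_j:\Omega^k\to\mathbb R^J$.

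The periods of any $\omega\in\Lambda$ vanish on $N$, so $\omega-s(z(\omega))$ is exact. Put $F=\ker z$ and $F_0=d\Omega^{k-1}\subset F$. We obtain topological direct sums
$$\Omega^k=F\oplus s(\mathbb R^J),\qquad\Lambda=F_0\oplus s(\mathbb Z^J).\tag{4}$$

### Step 2. The dual of $\Lambda$

We claim that restriction $r:C_k\to\Lambda^\wedge$ is continuous, open and surjective, and that
$$\ker r=\{T:\partial T=0,\ [T]\in(N\otimes\mathbb R)\oplus\mathbb Z^{(J)}\}.\tag{5}$$

By (4), $r$ is the product of the continuous maps $F'\to F_0'$ and $\mathbb R^{(J)}=(\mathbb R^J)'\to(\mathbb Z^J)^\wedge$.

The first map is onto by Hahn–Banach. To see that it is open, let $Z\subset F$ be compact and absolutely convex, and take polars in $F'$. The bipolar theorem gives
$$(Z\cap F_0)^\circ\subset\overline{Z^\circ+F_0^\perp}\subset2Z^\circ+F_0^\perp .$$
Here the weak-* closure equals the strong closure, since the set is convex and $F$ is Montel. The second inclusion holds because $Z^\circ$ is a strong neighbourhood of zero. Thus the image of $2Z^\circ$ contains the polar of $Z\cap F_0$ in $F_0'$, which proves openness.

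For the second map, $\mathbb T$ has no small subgroups. So a continuous character of $\mathbb Z^J$ depends on finitely many coordinates, and has the form $x\mapsto\sum t_jx_j$ with $|t_j|\le\frac12$. This proves surjectivity.

The sets $\{t:\sum n_j|t_j|\le1\}$, with $n_j$ positive integers, form a neighbourhood basis of zero in $\mathbb R^{(J)}$. Suppose a character maps the compact set $\prod_j\{0,1,\dots,2^jn_j\}$ into $[-\frac14,\frac14]$ modulo $\mathbb Z$. Then $|t_j|\le(2^{j+2}n_j)^{-1}$ for every $j$, so $\sum n_j|t_j|\le1$. This proves openness.

Finally, $r(T)=0$ if and only if $T$ vanishes on the vector space $F_0$ and every $T(\omega_j)$ is an integer. This is (5).

### Step 3. The topology of $A$ (part 1)

The group $aS_k$ is divisible, so $B\to P$ has a homomorphic section $\sigma$. As topological groups,
$$B=\sigma P\times aS_k,\qquad\mathcal B=\sigma P\times aC_k.\tag{6}$$
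By (2), (P1) and (P2), the homomorphism
$$\Theta:A\to P^\wedge\times\Lambda,\qquad h\mapsto\big(\langle h,\sigma(\cdot)\rangle,\operatorname{curv}h\big),$$
is bijective. Let $\tau$ be the $C^\infty$ topology on $A$, and let $\tau'$ be the Polish topology transported by $\Theta$. We show that $\tau=\tau'$.

Every element of $P$ and every compactly supported current comes from some $U_n$. By (2), so does every $b\in\mathcal B$. Hence $\Phi(b)$ is local. Since $\Phi(b)\circ\iota$ is continuous by (P1), $\Phi(b)$ is $\tau$-continuous. Curvature is also $\tau$-continuous, because $\operatorname{curv}(\iota\eta+h)=d\eta$ on $U_n$ for $h\in A_n$. Thus $\tau'\subset\tau$. In particular $\iota$ is $\tau'$-continuous.

For the reverse inclusion, every $\Phi(b)$ is $\tau'$-continuous by (6). By (P2) for $U_n$, the subgroup $A_n$ is the annihilator of the image of $\mathcal B(U_n)$. It is therefore $\tau'$-closed. Next we show that
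$$A/(\iota\Omega^{k-1}+A_n)\ \text{ is finitely generated.}\tag{7}$$
If $\operatorname{char}h$ vanishes on $U_{n+1}$, then $h|_{U_{n+1}}=\iota\eta$ for some $\eta$. With a cutoff $\rho$ as in Step 1, we get $h-\iota(\rho\eta)\in A_n$. So the group in (7) is a quotient of the image of $E^k(M)\to E^k(U_{n+1})$, and Lemma 1(d) applies.

By Lemma 4, the map $\Omega^{k-1}\times A_n\to A$ given by $(\eta,h)\mapsto\iota\eta+h$ is open for $\tau'$. Hence $\tau\subset\tau'$.

Together with (4), this gives $A\cong P^\wedge\times F_0\times\mathbb Z^J$. The factors are a compact group, a Montel space and a product of discrete groups. So $A$ is reflexive.

### Step 4. The full dual (part 2)

Under $\Theta$ and (6), the map $\Phi$ becomes
$$\mathrm{id}\times\bar r:P\times aC_k\to P\times\Lambda^\wedge,$$
where $\bar r$ is induced by $r$. By Step 2, it is continuous, open and surjective.

The kernel of $a$ on $C_k$ consists of the cycles whose class lies in $\bar L=N\oplus\mathbb Z^{(J)}$. So (5) gives
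$$K=a(N\otimes\mathbb R)\cong(N\otimes\mathbb R)/N=N\otimes\mathbb T.$$
By Lemma 1(c), $K\subset B$. By continuity of $\Phi$, it is closed in $\mathcal B$ and in $B$.

Choose a linear map $N\otimes\mathbb R\to S_k$ assigning a representing cycle to each class. Its composite with $a$ has image $K$, kills $N$, and is continuous on finite-dimensional subspaces. Apply Lemma 5 to the preimage of the closure of zero in $B$. It follows that $K$ lies in the closure of zero in $B$, and hence also in $\mathcal B$.

### Step 5. Smooth characters (part 3)

Elements of $\Phi(B)$ are smooth by (P1), and local by Step 3. A smooth local character is continuous by the definition of the topology. Continuity is equivalent to Borel measurability because $A$ is Polish.

Suppose that $\psi$ is smooth and continuous. By Step 4, $\psi=\Phi(b)$ for some $b\in\mathcal B$. By (P1), the current $Rb$ agrees modulo $\mathbb Z$ with an element of $S_{k-1}$. Two real linear functionals that agree modulo $\mathbb Z$ are equal. So $b\in B$.

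### Step 6. Reflexivity of $B/K$

By local finiteness, the map $w:S_k\to\mathbb R^{(J)}$ given by $w(T)=(T(\omega_j))_j$ is well defined and continuous. It has the continuous right inverse $t\mapsto\sum t_jz_j$. Thus $S_k=\ker w\oplus\mathbb R^{(J)}$ topologically.

Let $Z_0$ be the space of cycles in $\ker w$. In this decomposition, the smooth cycles are $Z_0\oplus\mathbb R^{(J)}$, and $S_k\cap\ker r=Z_0\oplus\mathbb Z^{(J)}$. Therefore
$$B/K\cong P\times Q\times\mathbb R^{(J)}/\mathbb Z^{(J)},\qquad Q=S_k/\ker(\partial|_{S_k}).$$
The first factor is discrete, and the last is $(\mathbb Z^J)^\wedge$ by Step 2. Both are reflexive. It remains to show that $Q$ is Montel.

The space $Q$ is a Hausdorff quotient of an LF space. So it is barrelled, and it is a countable inductive limit of Fréchet spaces. By Lemma 1(b) and (c), $\partial S_k$ is closed in $S_{k-1}$.

Let $\mathcal X\subset Q$ be bounded. Then $\partial\mathcal X$ is bounded in $S_{k-1}$. It is therefore a bounded subset of the Fréchet–Montel space $G$ of elements of $\partial S_k$ supported in some fixed compact set. The map $\partial^{-1}:G\to Q$ has closed graph. It is continuous by Grothendieck's closed graph theorem for maps from a Fréchet space to an LF space. Hence $\mathcal X$ is relatively compact, and $Q$ is Montel.

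### Step 7. The criteria (part 4)

The pairing separates the points of $A$. Indeed, if $h$ annihilates $B$, then testing on $aS_k$ and on $\sigma P$ gives $\Theta(h)=0$. Also, reflexive groups are Hausdorff. So by Steps 4 and 6, each of (a), (b) and (c) is equivalent to $K=0$. Since $N$ is countable and torsion-free, $K=0$ is equivalent to $N=0$, which is (d).

To compare (d) and (e), note that $N(\cdot)$ is an additive functor with torsion-free values. Suppose $f:G\to G'$ is a map of countable groups whose kernel and cokernel are killed by an integer $n>0$. Define $g(y)=nx$, where $f(x)=ny$. Then $g$ is a well-defined homomorphism, and both $gf$ and $fg$ are multiplication by $n^2$. Hence $N(f)$ and $N(g)$ are injective, and
$$N(G)=0\iff N(G')=0.\tag{8}$$

Choose a finite wedge of spheres $W$ and a map $W\to D$ representing bases of $\pi_qD/\mathrm{torsion}$ for $k-m\le q\le k+1$. By Serre's finiteness theorem, the cofibres of $W\to D$ and of $W\to W\wedge H\mathbb Z$ have finite homotopy groups in this range.

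Let $\Gamma$ be either cofibre. Since $M$ has dimension $m$, the Atiyah–Hirzebruch spectral sequence shows that $\Gamma_k(M)$ and $\Gamma_{k+1}(M)$ are killed by a positive integer. Therefore (8) applies to both maps in
$$D_k(M)\longleftarrow W_k(M)\longrightarrow\bigoplus_{p=0}^mH_p(M;\mathbb Z)^{\dim V_{k-p}}.$$
Since $\dim V_q$ is the rank of $E^q(\mathrm{pt})$, conditions (d) and (e) are equivalent.

### Step 8. The abstract smooth dual (part 5)

If $E^k(M)$ is finitely generated, then $\iota$ is open by (1) and Lemma 4. Every smooth character is then continuous, and part 3 applies.

Conversely, suppose that $\Phi(B)=A^\star_\infty$. Put $G=E^k(M)$ and $G_n=\operatorname{char}(A_n)$. For each $\chi\in G^\star$, the character $\chi\circ\operatorname{char}$ vanishes on $\iota\Omega^{k-1}$. So it is smooth, and hence local.

Thus the compact group $G^\star$ is the increasing union of the closed subgroups $G_n^\perp$. By Baire's theorem these subgroups are eventually open. By compactness one of them is all of $G^\star$. For that $n$ we have $G_n=0$, and (7) shows that $G$ is finitely generated.

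### Step 9. The colimit (part 6)

By (3) and the five lemma, $B(M)=\operatorname{colim}_nB(U_n)$. By parts 2 and 3 applied to $U_n$, the map $B(U_n)\to A(U_n)^\wedge_\infty$ is onto, with kernel $a(N(D_k(U_n))\otimes\mathbb R)$.

The map $D_k(U_n)\to D_k(U_{n+1})$ factors through a finitely generated group, on which the functor $N$ vanishes. So this kernel maps to zero in $B(U_{n+1})$. Taking colimits proves part 6, and completes the proof of Theorem B. ∎

## 6. Ordinary cohomology and examples

*Proof of Theorem A.* Parts 1–3 follow from Proposition 2 and Theorem B. They show that the conclusion of (II) holds exactly when $H_k(M)/\mathrm{torsion}$ is free and
$$H^k(M;\mathbb Z)\cong\operatorname{Hom}(H_k(M),\mathbb Z)\oplus\operatorname{Ext}(P,\mathbb Z)$$
is finitely generated, where $P=H_{k-1}(M)$. Given the first condition, the Hom term is finitely generated if and only if $H_k(M)/\mathrm{torsion}$ is.

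Let $tP$ be the torsion subgroup of $P$. There is an exact sequence
$$0\to\operatorname{Ext}(\bar P,\mathbb Z)\to\operatorname{Ext}(P,\mathbb Z)\to(tP)^\star\to0 .$$
The left group is divisible, so it is finitely generated only if it is zero. By Stein's theorem, this happens exactly when $\bar P$ is free. The right group is compact, so it is countable exactly when $tP$ is finite. Hence $\operatorname{Ext}(P,\mathbb Z)$ is finitely generated if and only if $P$ is the direct sum of a finite group and a free group.

This proves the first assertion of part 4. The second follows by taking all $1\le k\le m$, since $H_0(M)$ and $H_m(M)$ are cyclic. ∎

**Example 1: the top two degrees.** An open $m$-manifold has the homotopy type of a complex of dimension at most $m-1$. So $H_{m-1}$ is free and $H_m=0$. Closed manifolds have finitely generated homology. Therefore
$$\hat H_c^{m-k+1}(M)\cong\hat H^k(M)^\wedge_\infty\qquad(k\ge m-1)$$
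for every $M$ as in Theorem A. This covers all degrees on all oriented surfaces. On a surface of infinite genus, however, $\hat H^1(M)$ has discontinuous smooth characters, so the conclusion of (II) fails.

**Example 2: all other degrees.** Let $1\le k\le m-2$. Embed the dyadic solenoid in the $3$-sphere and suspend it $m-k-2$ times. This gives a compact set $X\subset\mathbb S^{m-k+1}\subset\mathbb S^m$. Its reduced Čech cohomology is $\mathbb Z[\frac12]$ in degree $m-k-1$, and zero in all other degrees.

By Alexander duality, $M=\mathbb S^m\setminus X$ is a connected open subset of $\mathbb R^m$ whose only reduced homology is $H_k(M)=\mathbb Z[\frac12]$. Theorem A gives
$$\ker\Phi\cong\mathbb R/\mathbb Z[\tfrac12].$$
So the pairing is degenerate, although $M$ has the Betti numbers of a sphere. No choice of topology on $\hat H^k(M)$, and no other notion of smooth character, can make $\Phi$ an isomorphism. By Theorem B(4), the pairing of Proposition 3 for complex $K$-theory on this manifold is degenerate exactly in the degrees congruent to $k$ modulo $2$.

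**Example 3: knots.** Let $M$ be the infinite cyclic cover of the complement of a smooth knot in $\mathbb S^3$. The group $H_1(M)$ is torsion-free of finite rank, and it is finitely generated exactly when the Alexander polynomial is monic [Ra, Cr]. Hence the pairing $\hat H^1(M)\times\hat H^3_c(M)\to\mathbb T$ is non-degenerate if and only if the Alexander polynomial is monic. It is non-degenerate for the trefoil. It is degenerate for the knot $5_2$, whose polynomial is $2t^2-3t+2$.
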